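# The diffractive shift of the air shower maximum for a general hadronic interaction model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations with three event generators have shown that diffraction deepens the mean shower maximum $\langle X_{\max}\rangle$ by 8–26 g/cm², with little dependence on the primary energy. We derive this shift for a general cascade, with any number of species, energy-dependent cross sections and arbitrary correlated final states, subject to three uniform bounds. We first prove an expansion for the maximum of each individual shower, with remainder $O(\ln^{-2}E)$. To leading order, the shift is then an average of one local quantity, $f\delta/q$. Here $f$ is the diffractive fraction, $\delta$ is the delay caused by one diffractive collision, and $q$ is the energy fraction that leaves the hadronic cascade per collision. This explains the weak energy dependence. We also obtain the variance of $X_{\max}$ summed over all generations, and a sharp bound on the leading shift in terms of the fluctuations, whatever the diffractive final states. Finally, in an exponential atmosphere, a uniform rate of projectile-intact diffraction stretches the muon production profile by an exactly known factor and leaves the number of muons produced unchanged.

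## I. Introduction

Inelastic diffraction takes place at momentum transfers too small for perturbative QCD. Its rate, its mass spectrum and its energy dependence must therefore be modelled, and the generators used for ultra-high-energy cosmic rays do so in different ways.

These differences propagate to extensive air showers. Following Luna et al. [2], Arbeletche, Gonçalves and Müller [1] simulated showers with and without diffraction, using Sibyll 2.1, QGSJET-II-04 and EPOS LHC. They found shifts of $\langle X_{\max}\rangle$ between 8.3 and 26.0 g/cm², nearly the same at $10^{17}$ and $10^{20}$ eV. Ohashi et al. [3] separated the types of diffraction and found that the spread of diffractive fractions among generators changes $\langle X_{\max}\rangle$ by up to 8.9 g/cm². Ostapchenko and collaborators varied diffraction, cross sections and inelasticity within collider limits [4–6]. They describe the main effect of diffraction as a renormalization of the proton mean free path [5]. The question remains current, since Auger data favour deeper showers than most generators predict [7]. Each of these results rests on simulations with particular generators.

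Two analytic studies are closest to ours. Kheyn [8] solved the cascade equations for the centre of gravity of the *average* profile under Feynman scaling, and took it to differ from the maximum essentially by a constant. Cazon et al. [9] built an event-by-event estimator of $X_{\max}$ from the first collision. They assumed that the maxima of subshowers may be averaged with energy weights, and tuned the remaining parameters to simulations. Both works identify $-\sum x\ln x$ as the relevant property of a collision. Neither controls the difference between the energy-weighted depth and the actual maximum.

Our aim is to obtain the diffractive shift of the maximum itself, for a whole class of models and with a controlled remainder. Section II defines the class and the quantities that describe one collision. Section III treats the average profile, the maximum of individual showers, its mean and variance, and the muons. Section IV summarizes the results. No simulation is performed.

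## II. Effect of diffraction on individual hadron–air collisions

Let $s$ denote the species and energy of a hadron or nucleus. It travels an exponentially distributed depth $\ell$ of mean $\lambda_s$ and then collides. The collision is diffractive (D) with probability $f_s$ and non-diffractive (N) otherwise. Each class has its own distribution of final states, independent of $\ell$. After short-lived particles have decayed, a final state consists of secondaries $s_i$ with energy fractions $x_i$, where $\sum_i x_i=1$. The secondaries evolve independently.

We call photons, electrons and all particles below a fixed energy $E_c$ *terminal*. Decays in flight above $E_c$ are neglected until we come to the muons. The *ND model* is obtained by setting $f_s=0$ at fixed $\lambda_s$, which corresponds to rejecting diffractive events as in Ref. [1]. Unlabelled shower averages refer to the full model.

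Let $q_s$ be the mean energy fraction given to terminal particles in a non-diffractive collision. We assume that, for all $s$ and some $0<\gamma<1$,

$$
\lambda_s\le\lambda_*,\qquad (1-f_s)\,q_s\ge q_*>0,\qquad \Big\langle\sum_i x_i^{1-\gamma}\Big\rangle_{\rm D,N}\le K_* . \tag{1}
$$

The last condition limits the energy carried by very soft secondaries. It holds if $dN/dx\le{\rm const}\cdot x^{-1-a}$ with $a<1-\gamma$, so it allows a multiplicity that grows as a power of the energy. Neither scaling nor superposition is assumed.

We follow one unit of the primary energy $E$, which at each collision passes to secondary $i$ with probability $x_i$. This is the tagged-path construction of branching process theory. The unit is carried by hadrons $s_1,\dots,s_\tau$ and ends in terminal particle $j$ with probability $y_j=E_j/E$. With $X_r\simeq37$ g/cm² the radiation length, define

$$
T=\sum_{n=1}^{\tau}\ell_n,\qquad V=-X_r\sum_{n=1}^{\tau}\ln x_{(n)}=-X_r\ln y,\qquad Y=T-V, \tag{2}
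$$

where $x_{(n)}$ is the fraction followed at the $n$th collision. An overbar is an average within one shower, $\overline\varphi=\sum_jy_j\varphi_j$. We write $\mathbb E\varphi=\langle\overline\varphi\rangle$ when showers are averaged as well.

**Lemma 1.** *There are $\alpha,K>0$, depending only on $X_r$ and the constants in (1), such that*

$$
\mathbb E\,e^{\alpha(T+V)}\le K,\qquad \mathbb P(\tau>n)\le(1-q_*)^n . \tag{3}
$$

*This holds for every primary, in both models, and also if one switches between them from one generation to the next. The first bound also holds conditionally on the class of the first collision.*

*Proof.* At each collision the path ends with probability at least $q_*$, which gives the second bound. Put $t=\alpha X_r/\gamma<1$ and $A=K_*^t/(1-\alpha\lambda_*)$. By Hölder's inequality, the mean of $e^{\alpha\ell}x^{-\alpha X_r}$ over one step is at most $A$. Its mean restricted to steps after which the path continues is at most $A'=A(1-q_*)^{1-t}$. For small $\alpha$ we have $A'<1$, and summing over $\tau$ gives the bound $A/(1-A')$. Conditioning on the first class costs at most another factor $A$. ∎

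Let $w_s=\mathbb E_sY$ for a shower started by $s$, with $w=0$ for terminal particles. By Lemma 1, $w_s$ is uniformly bounded. To a final state we assign

$$
\xi=\sum_ix_iw_{s_i}-X_r\zeta,\qquad \zeta=-\sum_ix_i\ln x_i . \tag{4}
$$

Conditioning on the first step gives $w_s=\lambda_s+\langle\xi\rangle_s$. This determines $w$ from the inclusive spectra, and it is Kheyn's equation [8] without the scaling assumption. The variable $\xi$ is the all-generation counterpart of the estimator of Ref. [9].

The *diffractive delay* is

$$
\delta_s=\langle\xi\rangle_{\rm D}-\langle\xi\rangle_{\rm N}=\frac{\lambda_s-\chi_s}{1-f_s},\qquad \chi_s=w_s-\langle\xi\rangle_{\rm D}. \tag{5}
$$

The second form follows from $\langle\xi\rangle_s=\langle\xi\rangle_{\rm D}-(1-f_s)\delta_s$. We call a collision *intact* if the projectile keeps its species and momentum, which idealizes target dissociation. For such a collision $\xi=w_s$. Thus $\chi_s$ measures the whole effect of projectile breakup and energy loss.

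The elasticity $x_L$ and the multiplicity $N_{\rm sec}\ge2$, which were studied in Ref. [1], constrain $\zeta$ through the standard entropy inequalities

$$
-\ln x_L\le\zeta\le -x_L\ln x_L-(1-x_L)\ln\frac{1-x_L}{N_{\rm sec}-1}. \tag{6}
$$

## III. Effect of diffraction on the shower observables

A photon or electron of energy $E_j\ge E_c$ deposits its energy according to the usual gamma profile [10],

$$
g_m(x)=\frac{(x/\Lambda)^{m/\Lambda}e^{-x/\Lambda}}{\Lambda\,\Gamma(1+m/\Lambda)}\quad(x>0),\qquad m=X_r\ln\frac{E_j}{\epsilon}=M-V_j . \tag{7}
$$

Here $\epsilon<E_c$ is the electromagnetic critical energy, $\Lambda\approx60$–$70$ g/cm² is a constant, and $M=X_r\ln(E/\epsilon)$. The profile $g_m$ peaks at $x=m$. A terminal particle below $E_c$ may have any continuous profile with values in $[0,1/\Lambda]$, including zero, so invisible energy is allowed. The shower profile is

$$
\mathcal N(X)=\sum_jy_j\,g_j(X-T_j),
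$$

and $X_{\max}$ is any point at which it is largest in $0\le X\le2M$.

We begin with average profiles, for which the effect of diffraction can be written exactly at any energy. The formula is a finite-difference form of adjoint sensitivity theory [11].

**Proposition 2.** *Let $o$ be a function of the tagged path, bounded by a polynomial in $T+V$. Let $o_n^{\rm D}$ and $o_n^{\rm N}$ be its means given the first $n-1$ steps and the class of the $n$th collision, with all later collisions drawn from the full model. Then*

$$
\mathbb E\,o-\mathbb E_{\rm ND}\,o=\mathbb E_{\rm ND}\sum_{n=1}^{\tau}f_{s_n}\big(o_n^{\rm D}-o_n^{\rm N}\big). \tag{8}
$$

*Proof.* Let $\mathbb E_k$ use the ND model for the first $k$ collisions and the full model afterwards, so that $\mathbb E_0=\mathbb E$. The laws $\mathbb E_{n-1}$ and $\mathbb E_n$ differ only in the $n$th collision. Hence $\mathbb E_{n-1}o-\mathbb E_no$ is the $n$th term of (8). The laws $\mathbb E_k$ and $\mathbb E_{\rm ND}$ agree on $\tau\le k$. By (3) and the Cauchy–Schwarz inequality, $\mathbb E_ko\to\mathbb E_{\rm ND}o$. Summing over $n$ proves the claim. ∎

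Taking $o=g(X-T)$ gives the change of $\langle\mathcal N(X)\rangle$, and therefore of its peak $X^*$. This peak is not $\langle X_{\max}\rangle$, but the two are related. Suppose the profiles have two bounded derivatives and interior maxima, and let $\kappa$ be the mean of $-\mathcal N''$ between $X^*$ and $X_{\max}$. Then $\mathcal N'(X^*)=\kappa(X_{\max}-X^*)$, and the left side has mean zero. If $\langle\kappa\rangle>0$, it follows that

$$
X^*=\frac{\langle\kappa X_{\max}\rangle}{\langle\kappa\rangle},\qquad |\langle X_{\max}\rangle-X^*|\le\sigma(X_{\max})\,\frac{\sigma(\kappa)}{\langle\kappa\rangle}. \tag{9}
$$

We now turn to the maximum of an individual shower. Expansions of this kind are known for the mode of a lattice branching random walk [12], but those results do not cover the present cascade.

**Theorem 3.** *Assume (1) and (7), and put $\hat Y=Y-\overline Y$. Then*

$$
X_{\max}=M+\overline Y+\frac CM+R,\qquad C=\overline{\hat Y^2}+\frac32\,\overline{\hat YV}-\frac{\overline{\hat Y^3}}{2\Lambda}, \tag{10}
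$$

*and $\langle|R|^p\rangle^{1/p}\le K_pM^{-2}$ for every $p\ge1$ and $M\ge\Lambda$. The constant $K_p$ depends only on $p$, $X_r$, $\Lambda$, $E_c/\epsilon$ and the constants in (1). The same holds conditionally on the class of the first collision.*

*Proof.* Use units with $\Lambda=1$, and let $c$ denote constants with the stated dependence. Put $B=\overline{(1+T+V)^6}$. By Jensen's inequality and Lemma 1, all moments of $B$ are bounded. In every shower $|R|\le M+cB^3$, so it suffices to consider large $M$.

*Step 1: removal of the tails.* Let $L=M^{1/4}$. Call a terminal particle *typical* if $T_j+V_j\le L$. For large $M$, typical particles lie above $E_c$ and have the profile (7). Let $\omega$ be the total energy fraction of the other terminal particles. By Lemma 1 and Markov's inequality,

$$
\mathbb P(\omega>M^{-8})\le KM^8e^{-\alpha L}.
$$

By Cauchy–Schwarz, these showers contribute less than any power of $1/M$ to the moments of $R$. From now on assume $\omega\le M^{-8}$. A subscript $t$ denotes an average over typical particles, with weights $y_j/(1-\omega)$. Define

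$$
\Psi(z)=\sqrt{2\pi}\,M^{3/2}\;\overline{g_{M-V}(M+z-T)}_{\,t}.
$$

*Step 2: expansion of one subshower.* The argument of $g_m$ is $m+d$, with $m=M-V$ and $d=z-Y$. Take $|z|\le2L$, so that $u=1+|d|+V\le1+4L$. Stirling's formula gives

$$
\ln\big[\sqrt{2\pi M}\,g_m\big]=-\tfrac12\ln\Big(1-\frac VM\Big)-\frac1{12m}+m\ln\Big(1+\frac dm\Big)-d+O(M^{-3}),
$$

and hence

$$
\sqrt{2\pi M}\,g_m=1+\frac1M\Big(\frac V2-\frac{d^2}2-\frac1{12}\Big)+O\Big(\frac{u^4}{M^2}\Big).
$$

The derivatives are exactly $g_m'=-g_m\,d/(m+d)$ and $g_m''=g_m\,(d^2-m)/(m+d)^2$. Therefore

$$
-\sqrt{2\pi}\,M^{3/2}g_m'=d+\frac dM\Big(\frac{3V}2-d-\frac{d^2}2-\frac1{12}\Big)+O\Big(\frac{u^5}{M^2}\Big), \tag{11}
$$

$$
-\sqrt{2\pi}\,M^{3/2}g_m''=1+O(u^2/M). \tag{12}
$$

*Step 3: the maximum of $\Psi$.* Each typical term peaks at $z=Y_j\in[-L,L]$. Thus $\Psi$ is nondecreasing for $z\le-L$ and decreasing for $z\ge L$. By (12), $\Psi''\le-1/2$ on $[-2L,2L]$. So $\Psi$ has a unique maximum $z_*\in[-L,L]$, and for all $z$

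$$
\Psi(z_*)-\Psi(z)\ge\tfrac14\min(|z-z_*|,L)^2 . \tag{13}
$$

Let $z_0=\overline Y_t+C_t/M$, where $C_t$ is $C$ computed with typical averages. Since $|C_t|\le cL^3$, we have $|C_t|/M\le1$ and $|z_0|\le2L$. At $z_0$ we have $d=-(Y-\overline Y_t)+C_t/M$.

Now average (11) at $z_0$. The first term gives $C_t/M$. In the second term, replacing $d$ by $-(Y-\overline Y_t)$ gives exactly $-C_t/M$. The error of this replacement and the last term are both at most $cB/M^2$, by Hölder's inequality. Hence $|\Psi'(z_0)|\le cB/M^2$. Since $\Psi''\le-1/2$,

$$
|z_*-z_0|\le cB/M^2 .
$$

*Step 4: restoring the tails.* The atypical particles add between $0$ and $\omega$ to $\mathcal N$. Since $\mathcal N(X_{\max})\ge\mathcal N(M+z_*)$, we get

$$
\Psi(z_*)-\Psi(X_{\max}-M)\le cM^{3/2}\omega .
$$

By (13), $|X_{\max}-M-z_*|\le cM^{-13/4}$.

For a monomial $\varphi$ in $T,V$ of degree at most three, Cauchy–Schwarz gives

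$$
|\overline\varphi-\overline\varphi_t|\le2\omega B+\sqrt{\omega B}\le3BM^{-4}.
$$

Both $\overline Y$ and $C$ are polynomials of degree at most three in such averages. So $z_0$ differs from $\overline Y+C/M$ by at most $cB^3M^{-4}$. Altogether $|R|\le cB^3/M^2$, which proves the theorem. ∎

Equation (10) justifies the energy weighting of Ref. [9] at leading order and gives its error. It also shows that the distance between the maximum and the centre of gravity is not constant: the term $C/M$ fluctuates and depends on the hadronic model. We can now state the main result.

**Theorem 4.** *Under the same assumptions, for every primary,*

$$
\langle X_{\max}\rangle-\langle X_{\max}\rangle_{\rm ND}=\Delta_0+\frac{\Delta_1}M+O(M^{-2}), \tag{14}
$$

*where $\Delta_1=\langle C\rangle-\langle C\rangle_{\rm ND}$ is bounded and*

$$
\boxed{\;\Delta_0=\mathbb E_{\rm ND}\sum_{n=1}^\tau f_{s_n}\delta_{s_n}=\mathbb E_{\rm ND}\Big[\frac{f\,\delta}{q}\Big]_{s_\tau}\;} \tag{15}
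$$

*Up to $O(1/M)$, the delay $\delta_s$ is the difference in $\langle X_{\max}\rangle$ between showers of primary $s$ whose first collision is diffractive and those whose first collision is not. Moreover, ${\rm Var}\,X_{\max}=\sigma_s^2+O(1/M)$, with*

$$
\sigma_s^2=\Big\langle\sum_vy_v^2\Big[\lambda^2+(1-f){\rm Var}_{\rm N}\xi+f\,{\rm Var}_{\rm D}\xi+f(1-f)\delta^2\Big]_{v}\Big\rangle . \tag{16}
$$

*The sum runs over all colliding hadrons $v$ of the shower, and $y_v=E_v/E$.*

*Proof.* Averaging (10) in the two models gives (14) with $\Delta_0=\mathbb EY-\mathbb E_{\rm ND}Y$. Lemma 1 bounds $\Delta_1$.

Apply Proposition 2 to $o=Y$. Since $Y$ is additive along the path, the first $n-1$ steps and the $n$th free path cancel in $o_n^{\rm D}-o_n^{\rm N}$, leaving $\delta_{s_n}$. This is the first form of (15).

In the ND model, a path that has reached $s_n$ ends at that collision with probability $q_{s_n}$. For any bounded function $\phi$, therefore,

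$$
\mathbb E_{\rm ND}\sum_{n\le\tau}q_{s_n}\phi(s_n)=\mathbb E_{\rm ND}\,\phi(s_\tau).
$$

The choice $\phi=f\delta/q$ gives the second form. The statement about $\delta_s$ follows from the conditional version of Theorem 3.

By Theorem 3 with $p=2$, ${\rm Var}\,X_{\max}={\rm Var}\,\overline Y+O(1/M)$. Splitting the shower at its first collision gives

$$
\overline Y=\ell+\sum_ix_i\big(X_r\ln x_i+\overline Y_i\big),
$$

where the $\overline Y_i$ are independent given the final state and have means $w_{s_i}$. With $\sigma_s^2={\rm Var}_s\overline Y$, the law of total variance yields

$$
\sigma_s^2=\lambda_s^2+{\rm Var}_s\,\xi+\Big\langle\sum_{i\ \rm nonterminal}x_i^2\sigma_{s_i}^2\Big\rangle . \tag{17}
$$

The $\sigma_s^2$ are bounded and $\langle\sum_{\rm nonterminal}x_i^2\rangle\le1-q_*$, so the iteration of (17) converges. Decomposing ${\rm Var}_s\xi$ by collision class gives (16). ∎

The correction $\Delta_1$ is also fixed by inclusive spectra. The function $F_s=\overline{e^{aT+bV}}$ obeys $F_s=e^{a\ell}\sum_ix_i^{1-bX_r}F_{s_i}$, and $C$ is a sum of products of at most three derivatives of $F_s$ at the origin. Thus $\langle C\rangle$ involves at most three-particle spectra.

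The second form of (15) explains the pattern found in Ref. [1]. Although the number of generations grows with $E$, the shift does not accumulate, because each unit of energy leaves the hadronic cascade only once. The shift is an average of $f\delta/q$ over the hadrons at which this happens.

**Corollary 5.** *For every primary and energy,*

$$
\inf_s\frac{f_s\delta_s}{q_s}\le\Delta_0\le\sup_s\frac{f_s\delta_s}{q_s},\qquad
|\Delta_0|\le\sup_s\frac1{q_s}\sqrt{\frac{f_s}{1-f_s}\,{\rm Var}_s\,\xi}\;, \tag{18}
$$

*and ${\rm Var}_s\xi\le\sigma_s^2-\lambda_s^2$.*

*Suppose further that there is one hadron species and that $\lambda$, $f$ and the distributions of the $x_i$ do not depend on energy. Let $q$ and $q_{\rm D}$ be the mean electromagnetic fractions in the two classes, assume $q>0$, and put $Z=\langle\sum_{\rm hadrons}x_i^2\rangle$. Up to terms that fall as a power of $E$, both $\Delta_0$ and $\Delta_1$ are then constants, and*

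$$
\Delta_0=\frac{f\delta}q=f\,\frac{\lambda-X_r\langle\zeta\rangle_{\rm D}-q_{\rm D}\,w_{\rm ND}}{(1-f)q+fq_{\rm D}},\qquad w_{\rm ND}=\frac{\lambda-X_r\langle\zeta\rangle_{\rm N}}{q}, \tag{19}
$$

$$
\sigma^2\ge\frac1{1-Z}\Big[\lambda^2+\frac{1-f}{f}\,q^2\Delta_0^2\Big]. \tag{20}
$$

*Equality holds in (20) exactly when $\xi$ is constant within each class.*

*Proof.* The bounds (18) follow from (15) and ${\rm Var}_s\xi\ge f_s(1-f_s)\delta_s^2$. The bound on ${\rm Var}_s\xi$ follows from (17).

In the scaling case, couple the cascade to the one with no threshold $E_c$, to which Lemma 1 also applies. The tagged paths differ only if $V>M-X_r\ln(E_c/\epsilon)$, which has probability $O(e^{-\alpha M})$. By Hölder's inequality, the moments used above therefore differ by a power of $1/E$. Without a threshold they do not depend on $E$, and

$$
w=\frac{\lambda-X_r\langle\zeta\rangle}{(1-f)q+fq_{\rm D}},\qquad (1-Z)\sigma^2=\lambda^2+{\rm Var}\,\xi .
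$$

Subtracting $w_{\rm ND}$ gives (19). Inserting ${\rm Var}\,\xi\ge f(1-f)\delta^2$ and $\delta=q\Delta_0/f$ gives (20), together with its case of equality. ∎

Inequality (20) holds whatever the diffractive mass spectrum and hadronization may be. At a fixed diffractive fraction, a large shift forces a wide $X_{\max}$ distribution.

For intact collisions, (5) gives $f\delta=\lambda f/(1-f)$. This is the mean free path renormalization of Ref. [5], now applied to every generation. The correction to that rule is $\chi_s$ in general. In the scaling case it is given by the terms containing $\langle\zeta\rangle_{\rm D}$ and $q_{\rm D}$ in (19), and (6) bounds the first of them.

Energy independence of the shift is not a general law. By Lemma 1, $\ln(E/E_{s_\tau})$ has an exponential tail. Hence, if $f\delta/q$ tends to zero at high energy, so does $\Delta_0$.

Table I compares (15) with Ref. [1]. We take $f\delta/q$ to be constant and use the isospin value $q=1/3$, so that $\Delta_0=3f\delta$. The other inputs are published numbers:

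- In Ref. [3], changing $f$ from 0.074 to 0.182 in the first collision at $10^{19}$ eV moves $\langle X_{\max}\rangle$ by 5.0 g/cm² for QGSJET-II-04 and by 3.7 g/cm² for Sibyll 2.3c. This gives $\delta=46$ and $34$ g/cm².
- For EPOS LHC we use the offset of 40–50 g/cm² between the average profiles of the two classes [3].
- The fractions $f$ come from Ref. [3], except for QGSJET-II-04, where we use the range found above 100 TeV in Ref. [1].

| Generator | $f$ | $\delta$ | $3f\delta$ | Ref. [1], $10^{17}$ eV | Ref. [1], $10^{20}$ eV |
|---|---|---|---|---|---|
| QGSJET-II-04 | 0.12–0.17 | 46 | 17–23 | 24.5 | 19.6 |
| EPOS LHC | 0.182 | 40–50 | 22–27 | 23.3 | 26.0 |
| Sibyll | 0.074 | 34 | 7.5 | 8.3 | 10.9 |

*Table I. Shift of $\langle X_{\max}\rangle$ for protons, with depths in g/cm². The Sibyll inputs refer to version 2.3c and the simulated shifts to version 2.1.*

The size of the shifts and the smaller value for Sibyll are reproduced without a fit, whereas the first collision alone would give a third of these estimates. This is only a consistency check, since it omits $\Delta_1/M$ and the variation of $f\delta/q$ along the cascade.

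We consider next the muons, for which intact diffraction can be treated exactly. We now follow all hadrons in three dimensions, with decays in flight and no threshold. We neglect their ionization losses and the muons from electromagnetic subshowers. The atmosphere has density $\rho(h)\propto e^{-h/H}$ and is continued below the ground.

**Proposition 6.** *Suppose that a fraction $f_0$ of all collisions, common to all species and energies, is intact. Compare with the model in which these collisions are rejected and all others are kept. The hadronic cascade of the first model has the same distribution as that of the second, translated down the shower axis by the height*

$$
h_0=H\ln\frac1{1-f_0}. \tag{21}
$$

*The number and momenta of the muons produced therefore have the same distribution in both models. Every production depth, and with it the maximum $X^\mu_{\max}$ of the production profile, is multiplied by $1/(1-f_0)$.*

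*Proof.* Intact collisions change nothing. The remaining collisions occur at a rate per unit length

$$
\frac{(1-f_0)\rho(h)}{\lambda_s}=\frac{\rho(h+h_0)}{\lambda_s}.
$$

This is the collision rate of the second model at height $h+h_0$, and the final states have the same distribution in both. Decay rates per unit length do not depend on height, and the primary arrives from $h=\infty$. The two processes therefore coincide after the translation. Slant depth is proportional to $e^{-h/H}$, which gives the last statement. ∎

This extends to the whole stochastic cascade the observation that inclusive high-energy muon yields depend on interaction lengths through their ratios [13]. Any change in the number of muons *produced* must thus come from collisions that alter the projectile, or from a variation of the intact fraction with species or energy. The shift of $X^\mu_{\max}$ is a fraction $f_0$ of its full value. Unlike $\Delta_0$, it grows with energy as $X^\mu_{\max}$ does.

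As an illustration, consider muons produced at depth $X$ that travel freely over a distance $z$ to a ground level at slant depth $X_g$. Their density at lateral distance $r$ has the form $z^{-2}G(r/z)$. To first order in $f_0$, (21) gives

$$
\frac{\rho_\mu^{\rm ND}}{\rho_\mu^{\rm full}}=1+\frac{f_0\,(\eta-2)}{\ln(X_g/X)},\qquad \eta=-\frac{\partial\ln\rho_\mu}{\partial\ln r}.
$$

The ratio rises as the lateral distribution steepens, and it departs further from unity at small zenith angles. Both trends were observed in Ref. [1].

We close with the limits of these results. Equations (8), (9) and (21) are exact at finite energy within their assumptions. Theorems 3 and 4 are expansions in $1/M$, and we have not evaluated their remainder constants. At $10^{19}$ eV, where $M\simeq940$ g/cm², a third moment $\overline{\hat Y^3}=(100\ {\rm g/cm^2})^3$ contributes about 9 g/cm² to $C/M$. So $\Delta_1/M$ need not be negligible at observed energies. The same caution applies to the energy that falls below $E_c$, which is formally suppressed by a power of $E$. If forward spectra soften without limit, $K_*$ grows with the largest energy considered, and the constants grow with it. Electromagnetic fluctuations and the Landau–Pomeranchuk–Migdal effect are not included in (7). We therefore do not claim a more precise number for any particular generator than a simulation provides.

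## IV. Summary

We have derived the effect of diffraction on $X_{\max}$ for all hadronic models that satisfy (1), given the standard electromagnetic profile. The maximum of each shower equals an energy-weighted sum over the whole cascade, plus an explicit correction of order $1/\ln E$ and a remainder of order $1/\ln^2E$. The leading shift of $\langle X_{\max}\rangle$ is the average of $f\delta/q$ over the hadrons at which energy leaves the hadronic cascade. It stays between the extreme values of this quantity for every primary and energy, and with published inputs it has the size found in simulations. The same expansion gives the variance of $X_{\max}$ and a sharp inequality between the shift and the fluctuations. For muons, uniform intact diffraction is exactly a translation of the hadronic cascade, which changes where muons are produced but not how many.

## References

[1] L. B. Arbeletche, V. P. Gonçalves and M. A. Müller, arXiv:1701.05238.

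[2] R. Luna, A. Zepeda, C. A. García Canal and S. J. Sciutto, arXiv:hep-ph/0408303.

[3] K. Ohashi, H. Menjo, Y. Itow, T. Sako and K. Kasahara, arXiv:2005.12594.

[4] S. Ostapchenko, arXiv:1402.5084.

[5] S. Ostapchenko and G. Sigl, arXiv:2409.05501.

[6] S. Ostapchenko, T. Pierog and G. Sigl, arXiv:2606.20221.

[7] Pierre Auger Collaboration, arXiv:2607.22323.

[8] L. Kheyn, arXiv:1202.4989.

[9] L. Cazon, R. Conceição, M. A. Martins and F. Riehn, arXiv:2504.08610.

[10] E. Longo and I. Sestili, Nucl. Instrum. Methods **128**, 283 (1975).

[11] See, for example, A. A. Lagutin et al., Izv. Ross. Akad. Nauk Ser. Fiz. **83**, 1092 (2019).

[12] R. Grübel and Z. Kabluchko, arXiv:1503.04616; Z. Kabluchko, A. Marynych and H. Sulzbach, arXiv:1606.03920.

[13] P. Lipari, arXiv:hep-ph/9307289.
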